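\documentclass[a4paper, 11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\widetilde{\mathrm{Sp}}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tp}[1]{{}^{\mathrm t}#1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rightiso}{\stackrel{\sim}{\rightarrow}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
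\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{Thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Intertwining operators and epsilon factors \\ in the local Shimura correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a non-Archimedean local field of characteristic different from $2$. On the two Bernstein blocks containing the Weil representations, Chen and Li showed that the Takeda--Wood equivalence matches the standard intertwining operators of metaplectic and odd orthogonal groups up to constants. We give the exact comparison for all blocks and all additive characters. The constants are replaced by Godement--Jacquet $\epsilon$-factors, and this is unavoidable already in rank one. The resulting formula characterizes the correspondence: exactly one equivalence commuting with parabolic induction satisfies it, and it extends that of Takeda--Wood. Uniqueness rests on a converse theorem without genericity: a supercuspidal representation of these groups is determined by its Plancherel measures and the residues of its intertwining operators.
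\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Standard intertwining operators contain more information than the reducibility points and Plancherel measures derived from them. The surplus consists of signs, of the kind that enters Arthur's local intertwining relation. To carry such information from odd orthogonal groups to metaplectic groups, one has to compare the operators themselves, with no undetermined scalar. The purpose of this article is to do so for all genuine representations.

Let $F$ be a non-Archimedean local field with $\mathrm{char}(F) \neq 2$, of any residual characteristic, and let $\psi$ be any nontrivial additive character of $F$. Let $\Mp(W_n)$ be the eightfold metaplectic covering attached to $\psi$ and to a symplectic space of dimension $2n$. Its standard Levi subgroups are the products
\[ \tilde M = \GL_{k_1} \times \cdots \times \GL_{k_r} \times \Mp(W_{n^\flat}). \]
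Let $\SO(V_n^+)$ be the split special orthogonal group in $2n+1$ variables and $\SO(V_n^-)$ its non-split inner form. Write $\mathcal{M}_n$ for the category of genuine smooth representations of $\Mp(W_n)$, and put $\mathcal{O}_n = \mathcal{O}_n^+ \times \mathcal{O}_n^-$, where $\mathcal{O}_n^\pm$ is the category of smooth representations of $\SO(V_n^\pm)$ and $\mathcal{O}_0^- = 0$.

For $\psi$ of conductor $4\mathfrak{o}$, Gan--Savin \cite{GS12} (odd residual characteristic) and Takeda--Wood \cite{TW18} (in general) identified the blocks of the Weil representations $\omega_\psi^\pm$ with the Iwahori-spherical blocks of $\SO(V_n^\pm)$. Chen and Li \cite[Theorems 1.1, 1.3]{CL23} proved that this equivalence commutes with parabolic induction and matches the standard intertwining operators up to explicit constants. In \cite{CL25} they determined its effect on enhanced $L$-parameters. Beyond these two blocks, Heiermann and Wu \cite{HW25} obtained an equivalence between the representation categories of $p$-adic metaplectic and odd orthogonal groups, by computing Hecke algebras and comparing their parameters through results of M\oe glin. These parameters do not record the signs mentioned above, and they leave the equivalence far from unique (see Theorem \ref{prop:necessity}). This suggests the following question.
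\begin{center}\begin{minipage}{0.8\textwidth}
What is the exact relation between the standard intertwining operators in an arbitrary block, and does it single out one equivalence?
\end{minipage}\end{center}

Call a sequence of equivalences $\E: \mathcal{M}_n \to \mathcal{O}_n$ ($n \geq 0$) \emph{$\GL$-linear} if it comes with natural isomorphisms $\E(\tau \rtimes \pi) \simeq \tau \rtimes \E\pi$ compatible with induction in stages. Intertwining operators starting from $\tilde M$ are indexed by the signed permutations $w$ of $\{1, \ldots, r\}$. Let $S(w)$ be the set of indices whose sign is changed by $w$, and put $t(w) = \sum_{i \in S(w)} k_i$. Finally, let $\varepsilon$ be the element of the Bernstein center of $\GL_k$ whose value at the cuspidal support $\{\rho_1, \ldots, \rho_m\}$ is $\prod_j \epsilon(\frac12, \rho_j, \psi)$.

\begin{Thm}[= Theorems \ref{prop:main} and \ref{prop:TW}]\label{Thm:main}
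There is a $\GL$-linear equivalence $\E: \mathcal{M}_\bullet \to \mathcal{O}_\bullet$ with the following property. Let $\xi$ be a genuine representation of finite length of a standard Levi subgroup $\tilde M$, such that $\E\xi$ lives on the orthogonal group of sign $\eta \in \{\pm 1\}$. Then for every $w$,
\begin{equation}\label{eqn:main}
\E\left(J_{\tilde w}(\xi)\right) = \eta^{t(w)} \prod_{i \in S(w)} \varepsilon_i \cdot J_{\ddot w}(\E\xi)
\end{equation}
as rational families in the unramified twists of $\xi$, where $\varepsilon_i$ is $\varepsilon$ acting through the factor $\GL_{k_i}$.

Up to isomorphism, $\E$ is the only $\GL$-linear equivalence satisfying \eqref{eqn:main}. If $\psi$ has conductor $4\mathfrak{o}$, its restriction to the blocks of $\omega_\psi^\pm$ is isomorphic, as a functor, to the Takeda--Wood equivalence.
\end{Thm}

The representatives $\tilde w$, $\ddot w$ and the self-dual Haar measures used here are fixed in \S\ref{sec:operators}. The constants $|2|^{t(w)/2}$ and $(-q^{-1})^{t(w)}|2|^{t(w)/2}$ of \cite{CL23} are recovered from \eqref{eqn:main} by a change of normalization (Remark \ref{rem:constants}). One might hope that constants suffice in every block. They do not.

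\begin{Thm}[= Theorem \ref{prop:necessity}]\label{Thm:necessity}
Let $\pi_0$ be a genuine irreducible supercuspidal representation. Every $\GL$-linear equivalence taking $\pi_0$ to $\E\pi_0$ matches the operators on $\rho \rtimes \pi_0$ and $\rho \rtimes \E\pi_0$, for supercuspidal $\rho$ of $\GL_k$, up to a factor $e(\rho)$. This factor equals $\eta^k \epsilon(\frac12, \rho, \psi)$ whenever $\rho$ is self-dual and $\rho \rtimes \pi_0$ is irreducible. For every $F$ and $\psi$, no $\GL$-linear equivalence matches the operators of $\Mp(W_1)$ and $\SO(V_1^+)$ up to a constant on each block, whatever the representatives and measures.
\end{Thm}

The uniqueness in Theorem \ref{Thm:main} includes the effect of $\E$ on supercuspidal representations. This comes from the next result, which needs no Whittaker model, in contrast with converse theorems such as \cite{JS03}. Denote by $J(\rho, \pi_0)$ the standard operator on $\rho \rtimes \pi_0$. Composing it with the operator in the opposite direction gives a scalar $j_{\pi_0}(\rho)$, the inverse of the Plancherel measure up to normalization. At a self-dual $\rho$, its residue is induced from a $\GL_k$-equivariant map $\res_{\pi_0}(\rho)$, lying in a line that does not depend on $\pi_0$.

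\begin{Thm}[= Theorem \ref{prop:converse}]\label{Thm:converse}
An irreducible supercuspidal representation $\pi_0$ of one of the groups $\SO(V_n^\pm)$ is determined, together with $n$ and the sign, by the functions $j_{\pi_0}$ and $\res_{\pi_0}$ on the supercuspidal representations of all $\GL_k$. The same holds for genuine supercuspidal representations of the groups $\Mp(W_n)$.
\end{Thm}

The proof of Theorem \ref{Thm:main} has three ingredients.
\begin{description}
\item[Reduction to rank one (\S\ref{sec:rank-one})] The $\GL$-linear equivalences between the categories generated by two supercuspidal representations are classified by $j$ and $\res$. We use Bernstein's projective generators, in the spirit of Heiermann \cite{He11}.

\item[Germs (\S\ref{sec:converse})] On the representation induced from $C_c^\infty(\GL_k) \boxtimes \pi_0$, the intertwining integral produces functions on $\GL_k$. Their germs at the zero matrix are categorical invariants, and for large $k$ they display the character of $\pi_0$. The Bruhat coordinates used there go back to the work of Goldberg and Shahidi on residues \cite{GSh98}.

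\item[Theta lifts (\S\S\ref{sec:theta}--\ref{sec:identification})] For supercuspidal representations in theta correspondence, of arbitrary ranks, the operators differ by a Godement--Jacquet $\gamma$-factor. The equivariant map behind this and the use of the functional equation are taken from Gan--Ichino \cite[\S 8]{GI16} and Ishimoto \cite{Is20}, who treat (almost) equal ranks in characteristic zero. For the consequence on Plancherel measures, see \cite{GI14}. Supercuspidal representations form infinite chains under theta lifting (cf.\ \cite{KR05, Pa19}). We define $\E\pi_0$ by reflecting the chain through $\pi_0$, and all $\gamma$-factors but the central one cancel.
\end{description}

Three remarks on the scope of these results follow.
\begin{enumerate}
\item For $p$-adic fields, the bare existence of an equivalence is due to \cite{HW25}. Our contribution is the formula \eqref{eqn:main}, its necessity, and the uniqueness of $\E$. The construction uses neither types nor the local Langlands correspondence.
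\item The conservation relation is proved in \cite{SZ15} in characteristic zero. We derive the supercuspidal case for $\mathrm{char}(F) \neq 2$ from Theorem \ref{Thm:converse}.
\item The applications to the Aubert involution in \cite[Theorems 1.2, 1.4]{CL23} extend to all blocks (\S\ref{sec:Aubert}). Endoscopy and Hilbert algebra structures are not treated here.
\end{enumerate}

\subsection*{Structure of this article}
In \S\ref{sec:groups} we fix the groups, operators and measures. The classification of $\GL$-linear equivalences occupies \S\ref{sec:rank-one}, and the converse theorem \S\ref{sec:converse}. The computation in the Weil representation is made in \S\ref{sec:theta}. These are combined in \S\ref{sec:identification} to construct and characterize $\E$. In \S\ref{sec:applications} we prove the necessity of $\epsilon$-factors and compare with \cite{TW18, CL23}.

\subsection*{Conventions}
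\paragraph*{Local fields}
The symbols $\mathfrak{o}$, $\varpi$, $q$, $\val$ and $|\cdot|$ have their usual meaning for $F$. We write $\GL_k = \GL_k(F) \subset \Mat_k = \Mat_k(F)$. The measure on $F$ is self-dual for $\psi(xy)$. On a space with a nondegenerate bilinear form $(\cdot, \cdot)$ it is self-dual for $\psi((u,v))$.

\paragraph*{Representations}
Representations are smooth and complex, and genuine for metaplectic groups. Functors are $\CC$-linear. Normalized parabolic induction is written $i_P$, $\times$ or $\rtimes$. Unipotent radicals are lifted canonically to coverings. For a representation $\tau$ of $\GL_k$ we put $\tau_s = \tau \otimes |\det|^s$ and $\tau^\theta(a) = \tau(\tp{a}^{-1})$, on the same space. If $\tau$ is irreducible, $\omega_\tau$ is its central character, and $\tau^\theta \simeq \check\tau$.

We use the Bernstein decomposition, Bernstein's projective generators and the geometric lemma freely. See \cite{BZ77, Ro02}, and \cite{FP21, HW25} for coverings.

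\section{Groups and intertwining operators}\label{sec:groups}
\subsection{Three towers}
Let $V_{\mathrm{an}}^+ = F$, and let $V_{\mathrm{an}}^-$ be the trace-zero part of the quaternion division algebra. Both carry the quadratic form $v \mapsto v^2$, with bilinear form $(u,v) = uv + vu$. The space $V_n^\pm$, of dimension $2n+1$, is obtained by adding hyperbolic planes.

A \emph{tower} is one of the three sequences $G_n = \Mp(W_n)$, $\Or(V_n^+)$, $\Or(V_n^-)$. We call $n$ the \emph{rank}. Let $E_n$ be the underlying space, so that $(u,v) = \kappa(v,u)$ with $\kappa = -1$ for the first tower and $\kappa = 1$ for the others. Choose hyperbolic bases compatibly in $n$, so that
\[ E_{k+n} = Y \oplus E_n \oplus Y', \]
where the isotropic spaces $Y$, $Y'$ have bases $y = (y_1, \ldots, y_k)$ and $y' = (y'_1, \ldots, y'_k)$ with
\[ (y_i, y'_j) = -\delta_{ij}. \]
In the notation of \cite[\S 3]{CL23} for $W_n$, this means $y_i = e_i$ and $y'_i = -f_i$. A tuple $v \in E^k$ is viewed as a linear map $F^k \to E$. We define $v^*: E \to F^k$ by $v^*z = ((v_j, z))_j$, so that $v^*v$ is the Gram matrix.

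For $a \in \GL_k$, let $m(a)$ send $y$ to $ya$ and $y'$ to $y'\,\tp{a}^{-1}$. Let $\mathbf{s}_i$ send $y_i$ to $y'_i$ and $y'_i$ to $\kappa y_i$. Both act trivially on the orthogonal complement of the vectors named. In the metaplectic case they are lifted through the Schr\"odinger model of $\omega_\psi$, as in \cite[\S 3.2]{CL23}: the element $m(a)$ acts on the first $k$ variables by $\phi(x) \mapsto |\det a|^{1/2}\phi(xa)$, and $\mathbf{s}_i$ acts as the unitary Fourier transform with kernel $\psi(2x_i x'_i)$.

In every tower the $\mathbf{s}_i$ commute with each other and with $G_n$. They are permuted by permutation matrices, and $\mathbf{s} := \mathbf{s}_1 \cdots \mathbf{s}_k$ conjugates $m(a)$ to $m(\tp{a}^{-1})$.

Let $\mathbf{z} \in G_n$ be the central element $-1$, lifted in the metaplectic case as $m(-1)$ in the Siegel Levi subgroup. For irreducible $\pi$ put $\nu(\pi) = \pi(\mathbf{z}) \in \{\pm 1\}$. Since $\Or(V_n^\pm) = \SO(V_n^\pm) \times \{1, \mathbf{z}\}$, the theory for connected groups applies to the orthogonal towers.

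\subsection{Standard intertwining operators}\label{sec:operators}
A composition $(k_1, \ldots, k_r)$ of $k$ defines a standard parabolic subgroup $P = MU$ of $G_{k+n}$, with $M = \prod_i \GL_{k_i} \times G_n$. Let $\Omega_r$ be the group of signed permutations. Its Coxeter generators are the transpositions $s_1, \ldots, s_{r-1}$ and the sign change $s_r$ of the last index. Write $w \in \Omega_r$ as the sign changes at $S(w)$ followed by a permutation, and set
\[ \dot w := m(\text{block permutation matrix}) \cdot \prod_j \mathbf{s}_j, \]
where $j$ runs over the $t(w)$ coordinates in the blocks $i \in S(w)$. Then $\dot w M \dot w^{-1}$ is the Levi factor of a standard $P' = M'U'$. Put ${}^w\xi = \xi \circ \mathrm{Ad}(\dot w)^{-1}$, and define $J_w(\xi): i_P(\xi) \to i_{P'}({}^w\xi)$ by
\begin{equation}\label{eqn:J}
(J_w(\xi)f)(g) = \int_{(U' \cap \dot w U \dot w^{-1}) \backslash U'} f(\dot w^{-1}ug) \dd u.
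\end{equation}
Each root subgroup of the diagonal split torus is identified, through a matrix entry, with $F$ or with $V^\pm_{\mathrm{an}}$. We use the product of the self-dual measures. For $r = 1$ and $w = s_1$, the operator is written
\[ J(\tau, \pi): \tau \rtimes \pi \to \tau^\theta \rtimes \pi. \]

The representatives $\tilde w \in \Mp(W_{k+n})$ and $\ddot w \in \SO(V^\pm_{k+n})$ of Theorem \ref{Thm:main} are both defined to be $\mathbf{z}^{t(w)}\dot w$. Thus $J_{\tilde w}$ and $J_{\ddot w}$ equal $J_w$ composed with the action of $\mathbf{z}^{t(w)}$. We work with $\dot w$ until \S\ref{sec:main-proof}.

The following facts are standard for $\xi$ of finite length; see \cite[IV.1, IV.3]{Wa03}, \cite[\S 2.4]{Li12} and \cite{FS25}.
\begin{itemize}
\item[(J1)] The integral converges absolutely after a sufficiently positive unramified twist. It extends to a rational family, functorial in $\xi$.
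\item[(J2)] If $\ell(w'w) = \ell(w') + \ell(w)$, then $J_{w'w} = J_{w'}J_w$. (No index changes sign twice, so the representatives multiply.)
\item[(J3)] For $\xi = \tau_1 \boxtimes \cdots \boxtimes \tau_r \boxtimes \pi$ and $i < r$, the operator $J_{s_i}$ is induced from the standard operator $\tau_i \times \tau_{i+1} \to \tau_{i+1} \times \tau_i$. The operator $J_{s_r}$ is induced from $J(\tau_r, \pi)$.
\item[(J4)] Induction in stages gives
\begin{align*}
J(\tau, \tau' \rtimes \pi) & = J_{s_1s_2s_1}(\tau \boxtimes \tau' \boxtimes \pi), \\
J(\tau \times \tau', \pi) & = (\iota \rtimes 1) J_{s_2s_1s_2}(\tau \boxtimes \tau' \boxtimes \pi),
\end{align*}
where the isomorphism $\iota: \tau'^\theta \times \tau^\theta \rightiso (\tau \times \tau')^\theta$ involves only general linear groups.
\item[(J5)] In the orthogonal towers, where $\mathbf{s}^2 = 1$, the transpose of $J(\tau, \pi)$ is $J(\check\tau^\theta, \check\pi)$.
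\end{itemize}

We also need the theorem of Harish-Chandra and Silberger \cite{Si80}; for coverings see \cite[\S 3]{HW25} and \cite{FS25}.
\begin{itemize}
\item[(J6)] Let $\rho$ and $\pi_0$ be irreducible supercuspidal, with $\rho$ self-dual. There is $s_0 \geq 0$ such that, for real $s$, the representation $\rho_s \rtimes \pi_0$ is reducible exactly when $s = \pm s_0$. Moreover, $J(\rho_s, \pi_0)$ has a pole at $s = 0$ if and only if $s_0 > 0$.
\end{itemize}

\subsection{\texorpdfstring{$\GL$}{GL}-linear equivalences}
Let $\pi_0$ be an irreducible supercuspidal representation of $G_n$. Let $\Rep_k(\pi_0)$ be the product of the blocks of $G_{k+n}$ whose cuspidal support has $\pi_0$ as its classical component. The sequence $\Rep(\pi_0) = (\Rep_k(\pi_0))_{k \geq 0}$ is stable under $\tau \rtimes (\cdot)$. As $\pi_0$ varies, these sequences partition the blocks of the tower.

\begin{definition}
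A \emph{$\GL$-linear equivalence} between two such sequences, or between $\mathcal{M}_\bullet$ and $\mathcal{O}_\bullet$, is a sequence of equivalences $\E$ together with isomorphisms $\E(\tau \rtimes \pi) \simeq \tau \rtimes \E\pi$. These are required to be natural in the smooth representations $\tau$ and $\pi$, and compatible with $(\tau \times \tau') \rtimes \pi \simeq \tau \rtimes (\tau' \rtimes \pi)$. Isomorphisms of $\GL$-linear equivalences must respect these data.
\end{definition}

For a representation $\xi$ of $M$, define $\E\xi$ by applying $\E$ to the action of the classical factor and letting $\prod_i \GL_{k_i}$ act by functoriality. The given isomorphisms $\E\, i_P(\xi) \simeq i_P(\E\xi)$ for exterior tensor products extend uniquely to all $\xi$. Indeed, both functors are exact and commute with direct sums, the exterior products of finitely generated projectives generate the category, and the morphisms between these are sums of tensor products. We treat these isomorphisms as identifications.

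Let $\mathscr{C}$ be the set of isomorphism classes of irreducible supercuspidal representations of all $\GL_k$, $k \geq 1$. It is a disjoint union of inertial classes, each isomorphic to $\CC^\times$. When $\rho \in \mathscr{C}$ is given, $k$ denotes the size of its group. A \emph{unit} is a function $e: \mathscr{C} \to \CC^\times$ that is regular on each class. Taking products over cuspidal supports, it defines an invertible element of the Bernstein center of every $\GL_k$, compatible with $\times$. Let $e_w$ be the product of these elements over the factors $\GL_{k_i}$ of $M$ with $i \in S(w)$.

\begin{definition}
A $\GL$-linear equivalence $\E: \Rep(\pi_0) \to \Rep(\pi'_0)$ has \emph{ratio} $e$ if
\[ \E(J_w(\xi)) = e_w J_w(\E\xi) \]
as rational families, for all $M$, all $w$ and all $\xi$ of finite length.
\end{definition}

\section{Reduction to rank one}\label{sec:rank-one}
\subsection{Projective generators}
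Let $\mathfrak{O} \subset \mathscr{C}$ be the inertial class of $\rho$. Restrict $\rho$ to $\{a : |\det a| = 1\}$, take an irreducible constituent, and induce it compactly to $\GL_k$. The result $\Sigma$ is a finitely generated projective generator of the block of $\rho$. The restriction is multiplicity free, so $\End(\Sigma) = \CC[\mathfrak{O}]$, and the fiber of $\Sigma$ at $\rho' \in \mathfrak{O}$ is $\rho'$; see \cite{Ro02, He11}.

Call a representation isomorphic to such a $\Sigma$ a \emph{letter}, and an exterior product $\Sigma = \Sigma_1 \boxtimes \cdots \boxtimes \Sigma_r$ of letters a \emph{word}. For a word, put $B = \End(\Sigma)$, let $\KK$ be its fraction field, and set $\Sigma_\KK = \Sigma \otimes_B \KK$. The word ${}^w\Sigma$ has the same underlying space, on which $B$ still acts. The representations
\[ I(\Sigma) := \Sigma_1 \times \cdots \times \Sigma_r \rtimes \pi_0 \]
are finitely generated and projective, and they generate $\Rep(\pi_0)$.

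By the geometric lemma, the supercuspidal part of the Jacquet module of $I(\Sigma)$ along a standard $P'$ has a filtration with quotients ${}^w\Sigma \boxtimes \pi_0$, one for each $w$ that carries $M$ to $M'$. The quotient of index $w$ comes from the cell $C_w = P\dot w^{-1}P'$. Over $\KK$ these quotients have distinct $\KK$-valued central characters, so the filtration splits uniquely. By Frobenius reciprocity, there is therefore a unique $\KK$-linear intertwining operator
\[ J_w: I(\Sigma_\KK) \to I({}^w\Sigma_\KK) \]
such that $(J_wf)(1)$ is given by the compactly supported integral \eqref{eqn:J} whenever $f$ vanishes on the boundary of $C_w$.

The same property characterizes the standard operators at generic points, so $J_w$ specializes to them. Hence (J2) and (J3) hold for these operators. For simple reflections $s$ and equivariant maps $a$ between words over their fraction fields, we have
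\begin{equation}\label{eqn:relations}
J_w I(a) = I({}^wa) J_w, \qquad J_sJ_w = J_{sw} \;\text{ if } \ell(sw) > \ell(w), \qquad J_sJ_s = j_s \in \KK.
\end{equation}
For $s \neq s_r$, the scalar $j_s$ depends neither on $\pi_0$ nor on the tower. For $s = s_r$, it is given by the rational function $j_{\pi_0}$ on $\mathscr{C}$ defined by
\[ J(\rho^\theta, \pi_0) J(\rho, \pi_0) = j_{\pi_0}(\rho). \]

\subsection{Morphisms between generators}
Given words $\Sigma$ and $\Sigma'$, consider the operators
\begin{equation}\label{eqn:sum}
A = \sum_w I(a_w)J_w, \qquad a_w \in \Hom({}^w\Sigma_\KK, \Sigma'_{\KK'}).
\end{equation}
Each space $\Hom({}^w\Sigma_\KK, \Sigma'_{\KK'})$ has dimension $1$ over $\KK'$ if ${}^w\Sigma \simeq \Sigma'$, and is zero otherwise. The relations \eqref{eqn:relations} show that these operators are closed under composition, and they determine the composition. We call $A$ \emph{integral} if it maps $I(\Sigma)$ into $I(\Sigma')$, and similarly for $a_w$.

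\begin{lemma}\label{prop:leading}
The coefficients $a_w$ are determined by the restriction of $A$ to $I(\Sigma)$. If $A$ is integral and $\dim C_w$ is maximal among the $w$ with $a_w \neq 0$, then $a_w$ is integral. Every morphism $I(\Sigma) \to I(\Sigma')$ is the restriction of an operator \eqref{eqn:sum}.
\end{lemma}
\begin{proof}
Take $w$ as in the statement. The boundary of $C_w$ and the closures of the other cells occurring in $A$ form a closed set disjoint from $C_w$. Given $x \in \Sigma \otimes \pi_0$, we can thus find $f \in I(\Sigma)$ vanishing on that set with $(J_wf)(1) = x$. Then $(Af)(1) = (a_w \otimes 1)x$, which proves the first two assertions.

By Frobenius reciprocity and the filtration above, the $\KK'$-dimension of $\Hom(I(\Sigma), I(\Sigma'_{\KK'}))$ is at most the number of $w$ with ${}^w\Sigma \simeq \Sigma'$. The operators \eqref{eqn:sum} already fill this dimension.
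\end{proof}

If $\Sigma$ is a letter, the Jacquet module of $I(\Sigma)$ is an extension of $\Sigma \boxtimes \pi_0$ by $\Sigma^\theta \boxtimes \pi_0$. It splits, by projectivity. A retraction onto $\Sigma^\theta \boxtimes \pi_0$ yields an integral operator of the form $J_{s_1} + I(b)$. The same argument applies to $\Sigma_1 \times \Sigma_2$ in a general linear group. By (J3) we obtain, for each word and each simple reflection $s$, an integral operator
\[ T_s = J_s + I(b_s), \qquad b_s \in \Hom(\Sigma_\KK, {}^s\Sigma_\KK). \]

\begin{lemma}\label{prop:generation}
The morphisms between the $I(\Sigma)$ are generated, under sums and compositions, by the $T_s$ and the $I(a)$ with $a$ integral.
\end{lemma}
\begin{proof}
Let $T_w$ be the product of the $T_s$ along a reduced expression of $w$. The number $\dim(P \backslash C_w)$ is positive for simple reflections, subadditive under composition, and additive along reduced expressions. Expand $T_w$ by means of \eqref{eqn:relations}. Every term other than $J_w$ has the form $I(a)J_v$, where $v$ is obtained by omitting some reflections $s$ with $b_s \neq 0$. Such reflections fix the composition to which they are applied, so $\dim C_v < \dim C_w$.

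Now let $A$ be integral, and take $w$ as in Lemma \ref{prop:leading}. Subtracting the integral operator $I(a_w)T_w$ removes the term of index $w$ and changes only terms with smaller cells. We conclude by induction.
\end{proof}

Both lemmas hold, with the same proofs, for the generators $\Sigma_1 \times \cdots \times \Sigma_r$ of general linear groups, with permutations in place of signed permutations.

\begin{lemma}\label{prop:residue}
Let $\Sigma$ be a letter of class $\mathfrak{O}$, and write $T_{s_1} = J + I(b)$. If $\mathfrak{O}$ is not self-dual, then $b = 0$. Otherwise $\mathfrak{O}$ has two self-dual points, and at each of them
\[ \lim_{s \to 0} sJ(\rho_s, \pi_0) = \res_{\pi_0}(\rho) \rtimes 1 \quad \text{for some}\; \res_{\pi_0}(\rho) \in \Hom_{\GL_k}(\rho, \rho^\theta). \]
Let $b'$ be attached in the same way to $\Sigma$ and a supercuspidal $\pi'_0$ of any tower, and let $e \in B$. Then $b - eb'$ is integral if and only if $\res_{\pi_0}(\rho) = e(\rho)\res_{\pi'_0}(\rho)$ for all self-dual $\rho \in \mathfrak{O}$.
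\end{lemma}
\begin{proof}
If $\mathfrak{O}$ is not self-dual, then $\Sigma$ and $\Sigma^\theta$ lie in different blocks. Otherwise write $B = \CC[X^{\pm 1}]$ so that duality inverts $X$, and put $D = X - X^{-1}$. We have $JX = XJ$ and $bX = X^{-1}b$, hence
\[ XT_{s_1} - T_{s_1}X = I(Db). \]
Thus $Db$ is integral, and so is $DJ = DT_{s_1} - I(Db)$.

At a self-dual point $\rho$, that is at $X = \pm 1$, the map $Db$ induces a map $\rho \to \rho^\theta$ of fibers, and $DJ$ specializes to the operator induced by its negative. Since $D(\rho_s)$ has a simple zero at $s = 0$, the limit exists. Moreover $\res_{\pi_0}(\rho)$ is the fiber of $Db$ times a nonzero constant independent of $\pi_0$. Finally, $\Hom(\Sigma, \Sigma^\theta)$ is free of rank one over $B$, so $b - eb'$ is integral exactly when $D(b - eb')$ vanishes at $X = \pm 1$.
\end{proof}

\subsection{Classification of equivalences}
\begin{theorem}\label{prop:classification}
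Let $\pi_0$ and $\pi'_0$ be irreducible supercuspidal representations of groups in any two towers. Every $\GL$-linear equivalence $\Rep(\pi_0) \to \Rep(\pi'_0)$ has a ratio. Taking the ratio is a bijection from the isomorphism classes of such equivalences onto the set of units $e$ satisfying
\begin{equation}\label{eqn:admissible}
\begin{aligned}
j_{\pi_0}(\rho) & = e(\rho)e(\check\rho)\, j_{\pi'_0}(\rho) && \text{on } \mathscr{C}, \\
\res_{\pi_0}(\rho) & = e(\rho) \res_{\pi'_0}(\rho) && \text{for all self-dual } \rho \in \mathscr{C}.
\end{aligned}
\end{equation}
\end{theorem}
\begin{proof}
Objects attached to $\pi'_0$ are marked with a prime.

\emph{Construction.} Let $e$ satisfy \eqref{eqn:admissible}. By the first equation, the operators $e_wJ'_w$ satisfy the same relations \eqref{eqn:relations} as the $J_w$. Hence
\[ \Phi: \sum_w I(a_w)J_w \mapsto \sum_w I'(a_w)\, e_wJ'_w \]
respects composition. For $s \neq s_r$, the operator $\Phi(T_s)$ is induced from the same morphism of general linear groups as $T_s$. For $s = s_r$ we have
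\begin{equation}\label{eqn:PhiT}
\Phi(T_s) = eT'_s + I'(b_s - eb'_s),
\end{equation}
which is integral by Lemma \ref{prop:residue}. By Lemma \ref{prop:generation}, $\Phi$ preserves integrality. So does its inverse, by symmetry.

Thus $\Phi$ is an isomorphism between two full subcategories of finitely generated projective generators, and it extends to an equivalence $\E: \Rep(\pi_0) \to \Rep(\pi'_0)$. For morphisms $f$, $g$ between generators we have
\begin{equation}\label{eqn:Phi-linear}
\Phi(f \rtimes g) = f \rtimes \Phi(g).
\end{equation}
This follows from (J2) and (J3), because $f$ involves only permutations $w$, and for these $e_w = 1$. The functors $\E(\tau \rtimes \pi)$ and $\tau \rtimes \E\pi$ are exact and commute with direct sums in each variable. Their identification on generators therefore extends uniquely to a natural isomorphism. By uniqueness, it is compatible with induction in stages.

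\emph{The ratio of $\E$ is $e$.} First let $\tau = \Sigma/\mathfrak{a}\Sigma$, where $\Sigma$ is a letter and $\mathfrak{a} \subset B$ is a nonzero ideal. All the $\tau_s$ have this form. For generic $s$, the $B$-linear operator $J$ specializes to $\tau_s \rtimes \pi_0$. The specialization is $J(\tau_s, \pi_0)$, since the two agree on the open cell and $\Hom(\tau_s, (\tau_s)^\theta) = 0$. Hence $\E(J(\tau_s, \pi_0)) = eJ(\tau_s, \pi'_0)$.

The operators $J_{s_i}$ with $i < r$ on exterior products are matched, by (J3) and naturality. Using (J2)--(J4) and induction on the number of factors, we obtain the formula for all $w$ whenever $\xi$ is induced, within $M$, from $\pi_0$ and representations $\Sigma_i/\mathfrak{a}_i\Sigma_i$.

A general $\xi$ of finite length is a quotient of a finite sum of such representations. Indeed, the space of morphisms from a projective generator to $\xi$ is finite-dimensional, so it is annihilated by a nonzero ideal of each $\End(\Sigma_i)$. We conclude by (J1).

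\emph{Exhaustion.} Let a $\GL$-linear equivalence be given. It takes $\pi_0$ to $\pi'_0$, so it induces an isomorphism $\Phi$ on generators satisfying \eqref{eqn:Phi-linear}. Take a letter $\Sigma$, and $D \in B \smallsetminus \{0\}$ such that $Db$ is integral. Then $\Phi(DJ)$ commutes with $B$. By Lemma \ref{prop:leading} it equals $DeJ'$ for some $e \in \KK$, and then \eqref{eqn:PhiT} holds.

Lemma \ref{prop:leading}, applied to $\Phi(T_{s_1})$ and to $\Phi^{-1}(T'_{s_1})$, shows that $e \in B^\times$. Composing the operators for $\Sigma$ and $\Sigma^\theta$ gives the first equation of \eqref{eqn:admissible}. The integrality of \eqref{eqn:PhiT} gives the second. By Lemma \ref{prop:generation} and \eqref{eqn:Phi-linear}, $\Phi$ is the isomorphism constructed above from $e$. The two equivalences are therefore isomorphic.
\end{proof}

\section{A converse theorem}\label{sec:converse}
\subsection{Statement}
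\begin{theorem}\label{prop:converse}
Let $\pi_0$ and $\pi'_0$ be irreducible supercuspidal representations, both metaplectic or both orthogonal, of the groups attached to spaces $E_0$ and $E'_0$. Suppose that for some $c \in \{\pm 1\}$,
\[ j_{\pi_0} = j_{\pi'_0}, \qquad \res_{\pi_0}(\rho) = c^k \res_{\pi'_0}(\rho) \quad \text{for all self-dual}\; \rho \in \mathscr{C}. \]
Then $E_0$ and $E'_0$ are isometric. In the metaplectic case $\pi_0 \simeq \pi'_0$. In the orthogonal case, their restrictions to $\SO(E_0)$ are isomorphic.
\end{theorem}

In this section the subscript $0$ refers to $\pi_0$, whose group is written $G_0$. We may assume $d := \dim E_0 \geq \dim E'_0$. Fix an even integer $k > 4d$, and let $P = MU$ be the stabilizer of $Y$ in the group $G$ of $Y \oplus E_0 \oplus Y'$, where $\dim Y = k$.

Theorem \ref{prop:classification} provides a $\GL$-linear equivalence $\mathbf{F}: \Rep(\pi_0) \to \Rep(\pi'_0)$, whose ratio is $c$ raised to the size of the general linear group. As $k$ is even, $\mathbf{F}(J(\tau, \pi_0)) = J(\tau, \pi'_0)$ for all $\tau$ of finite length on $\GL_k$.

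\subsection{Germs of intertwining integrals}
Let $K \subset \GL_k$ be a compact open subgroup, and let $\GL_k$ act on $\tau := C_c(\GL_k/K)$ by left translation. Let $\hat\tau$ be the space of smooth vectors among the functions on $\GL_k/K$ whose support is bounded in $\Mat_k$. Let $\mathrm{germ}: \hat\tau \to \mathcal{G}$ be the quotient by the functions that vanish near $0 \in \Mat_k$.

For $f \in \tau \rtimes \pi_0$, view $f(g)$ as a function $\GL_k/K \to \pi_0$. Since $P \backslash G$ is compact, the tuples $g^{-1}yb$ with $f(g)(b) \neq 0$ form a compact set $\mathcal{C}_f$ of linearly independent tuples. For $g = \mathbf{s}^{-1}u$ with $u \in U$, this tuple is $u^{-1}y'b$, and its component in $Y'$ is $y'b$. Moreover $u \mapsto u^{-1}y'$ is a closed embedding. Hence the integral
\[ (\mathcal{J}f)(g)(b) := \int_U f(\mathbf{s}^{-1}ug)(b) \dd u \]
is compactly supported, and defines a morphism $\mathcal{J}: \tau \rtimes \pi_0 \to \hat\tau^\theta \rtimes \pi_0$. Define $\mathcal{J}'$ likewise for $\pi'_0$.

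\begin{lemma}\label{prop:Radon}
We have $\mathbf{F}(\mathcal{J}) = \mathcal{J}'$.
\end{lemma}
\begin{proof}
Let $p: \tau \to \tau_1$ be a morphism to an irreducible representation. Let $a \in \GL_k$ act on $\tau_1 \otimes \CC((X))$ by $\tau_1(a)X^{\val\det a}$. Define the equivariant map
\[ \hat p: \hat\tau \to \tau_1 \otimes \CC((X)), \qquad \phi \mapsto \sum_m p\left(\phi \cdot \mathbf{1}_{\val\det = m}\right) X^m. \]
It sends $\tau$ into $\tau_1 \otimes \CC[X^{\pm 1}]$. Let $J_X$ be the rational family $J((\tau_1)_s, \pi_0)$, expanded in powers of $X = q^{-s}$. It is given by an absolutely convergent integral for small $|X|$. Comparing coefficients, we get
\[ (\hat p \rtimes 1)\mathcal{J} = J_X(\hat p \rtimes 1), \]
and the same holds for $\pi'_0$.

After multiplication by a nonzero polynomial, $J_X$ and $J'_X$ are morphisms over $\CC[X^{\pm 1}]$. These are matched by $\mathbf{F}$, since almost all of their specializations are. Therefore $\hat p \rtimes 1$ annihilates $\mathbf{F}(\mathcal{J}) - \mathcal{J}'$. The maps $\hat p$ have no common kernel, because irreducible representations separate $C_c^\infty(\GL_k)$. The lemma follows.
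\end{proof}

\begin{lemma}\label{prop:germ}
There is a morphism $\Delta: \tau \to \mathcal{G}^\theta$ such that $(\mathrm{germ} \rtimes 1)\mathcal{J} = \Delta \rtimes 1$. The same $\Delta$ works for $\pi'_0$.
\end{lemma}
\begin{proof}
Consider the closed set $Z = \{g \in G : g^{-1}Y \subset Y^\perp\}$. If $f$ vanishes on $Z$, the $Y'$-components of the tuples in $\mathcal{C}_f$ stay away from $0$, so $(\mathcal{J}f)(1)$ has zero germ. The map $f \mapsto \mathrm{germ}((\mathcal{J}f)(1))$ thus factors through the $U$-coinvariants of the sections over $Z$.

Let $g \in Z \smallsetminus P$ and $L = g^{-1}Y$. The image of $Y$ in $L^\perp/L \simeq E_0$ is a nonzero isotropic subspace. By the geometric lemma, the contribution of $PgP$ involves a proper Jacquet module of $\pi_0$, so it vanishes. Our map therefore factors through $f \mapsto f(1)$. By Schur's lemma for $\pi_0$, it has the form $f \mapsto (\Delta \otimes 1)f(1)$.

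The last assertion follows by applying $\mathbf{F}$ and Lemma \ref{prop:Radon}.
\end{proof}

\subsection{Recovering the character}
Parametrize the opposite unipotent radical $\overline{U}$ by
\[ \bar u^{-1}y = y + v + y'\beta, \qquad v \in E_0^k, \quad \beta \in \Mat_k, \quad \beta + \kappa\,\tp{\beta} = v^*v. \]
When $\beta$ is invertible, there is a unique $u \in U$ with $u^{-1}y' = (y + v + y'\beta)\beta^{-1}$. Then
\begin{equation}\label{eqn:Bruhat}
\mathbf{s}^{-1}u \in U\, m(\beta)\, h(v, \beta)\, \bar u
\end{equation}
for a unique $h(v, \beta) \in G_0$, depending continuously on $(v, \beta)$. For $z \in E_0$ we have $\bar u^{-1}z = z + y'v^*z$ and $u^{-1}z \in z + Y$. Computing modulo $Y + \bar u^{-1}Y$, we find that $h(v, \beta)$ acts on $E_0$ as
\[ \bar h(v, \beta) = 1 - v\beta^{-1}v^*. \]
Conjugating \eqref{eqn:Bruhat} by $M$ shows that $h(tv, t^2\beta) = h(v, \beta)$ for $t \in F^\times$, and $h(gv, \beta) = gh(v, \beta)g^{-1}$ for $g \in G_0$.

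Let $\mathcal{X}$ be the open set of pairs $(v, \beta)$ such that $\beta$ is invertible and $v$ spans $E_0$.

\begin{lemma}\label{prop:submersion}
On $\mathcal{X}$, the map $\beta \mapsto \bar h(v, \beta)$ is a submersion for each fixed $v$. The image $\bar h(\mathcal{X})$ contains $\Sp(E_0)$, respectively $\SO(E_0)$.
\end{lemma}
\begin{proof}
Put $v_1 = v\,\tp{\beta}^{-1}$, which also spans $E_0$. From $v^*v = \beta + \kappa\,\tp{\beta}$ we get $v\beta^{-1} = -\kappa\bar h v_1$. The derivative of $\bar h$ in a direction $\delta$ with $\delta + \kappa\,\tp{\delta} = 0$ is therefore
\[ v\beta^{-1}\delta\beta^{-1}v^* = -\kappa\,\bar h\, v_1\delta v_1^*. \]
The elements $v_1\delta v_1^*$ fill the Lie algebra, which proves the first assertion.

For tuples of length one, the same formula $1 - v\beta^{-1}v^*$ gives all transvections, respectively all reflections. Moreover,
\[ \bar h(v', \beta')\, \bar h(v'', \beta'') = \bar h\left( (v', v''), \begin{pmatrix} \beta' & v'^*v'' \\ 0 & \beta'' \end{pmatrix} \right). \]
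An element of $\Sp(E_0)$ is a product of at most $2d$ transvections. An element of $\SO(E_0)$ is a product of an even number, at most $d$, of reflections. Append $d$ pairs of mutually inverse factors whose vectors span $E_0$. Then reach length $k$ by appending further pairs, or factors with $v = 0$ in the symplectic case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prop:converse}]
Integration over $\mathbf{s}^{-1}U$ and over $\overline{U}$ both compute the invariant integral on $P \backslash G$. Hence $\delta_P(m(\beta)) \dd u$ is a positive multiple of $\mathrm{d}\bar u$ under \eqref{eqn:Bruhat}. Transport $\delta_P(m(\beta))^{1/2} \dd u$ to a measure $\mu$ on the pairs $(v, \beta)$ with $\beta$ invertible. It is a positive multiple of $\delta_P(m(\beta))^{-1/2} \dd\bar u$. It is invariant under $G_0$ and under $(v, \beta) \mapsto (tv, t^2\beta)$.

Take $x \in \pi_0$ and $\check x \in \check\pi_0$ with $\langle x, \check x \rangle = 1$, and a lattice $\Lambda \subset E_0^k$. Let $f$ be supported in $P\overline{U}$, with
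\[ f(\bar u) = \mathbf{1}_\Lambda(v)\, \mathbf{1}_{\Mat_k(\mathfrak{o})}(\beta) \cdot \mathbf{1}_K \otimes x. \]
By Lemma \ref{prop:germ}, the function $\langle (\mathcal{J}f)(1), \check x \rangle$ represents the germ $\Delta(\mathbf{1}_K)$. Using \eqref{eqn:Bruhat} and rescaling, we obtain for each $\phi \in C_c(\GL_k/K)$ and all small $t \in F^\times$
\begin{equation}\label{eqn:germ}
\sum_{b \in \GL_k/K} \phi(b)\, \Delta(\mathbf{1}_K)(t^2b) = \int \mathbf{1}_\Lambda(tv)\, \phi(\beta)\, \langle \pi_0(h(v, \beta))x, \check x \rangle \dd\mu.
\end{equation}
Since $K$ is arbitrary, the right-hand side agrees with its analogue for $\pi'_0$, for each $\phi \in C_c^\infty(\GL_k)$ and all small $t$.

Let $\mathcal{U} \subset \GL_k$ be the open set where $\beta + \kappa\,\tp{\beta}$ has rank $\geq d$. Let $\mathcal{B} \subset \mathcal{U}$ be the closed subset where this form, modulo its radical, is isometric to $E_0$. Define $\mathcal{B}' \subset \mathcal{U}$ similarly for $E'_0$. A pair $(v, \beta)$ with $\beta \in \mathcal{U}$ lies in $\mathcal{X}$. Two spanning tuples with the same Gram matrix differ by a unique isometry, and the projection $\mathcal{X} \to \mathcal{B}$ is a principal bundle under the isometry group.

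Given $\zeta \in C_c^\infty(\mathcal{X})$, we may thus choose $\phi \in C_c^\infty(\mathcal{U})$ with
\[ \phi(\beta) = \int_{G_0} \zeta(g^{-1}v, \beta) \dd g, \qquad (v, \beta) \in \mathcal{X}. \]
If $E'_0 \not\simeq E_0$, then $\mathcal{B} \cap \mathcal{B}' = \emptyset$, and we also arrange that $\phi$ vanishes on $\mathcal{B}'$.

By Lemma \ref{prop:submersion}, the push-forward of $\zeta\mu$ under $(v, \beta) \mapsto (v, h(v, \beta))$ has a density $\zeta_v(h)$ in $C_c^\infty(E_0^k \times G_0)$. The right-hand side of \eqref{eqn:germ} becomes
\[ \int_{G_0} \int_{E_0^k} \mathbf{1}_\Lambda(tgv)\, \langle \pi_0(g)\pi_0(\zeta_v)\pi_0(g)^{-1}x, \check x \rangle \dd v \dd g. \]
The matrix coefficients of $\pi_0$ are compactly supported, so the second factor has compact support in $(g, v)$. For small $t$ the cutoff may be dropped. By Schur orthogonality, the result is
\[ C \cdot \Tr \pi_0(h_*(\zeta\mu)), \]
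with $C > 0$ independent of $\zeta$.

As $\zeta$ varies, $h_*(\zeta\mu)$ runs over all smooth compactly supported measures on the open set $h(\mathcal{X})$. This set contains $\SO(E_0)$ in the orthogonal case, and meets every fiber of the covering in the metaplectic case. If $E'_0 \not\simeq E_0$, the analogue of \eqref{eqn:germ} for $\pi'_0$ is zero. The character of $\pi_0$ would then vanish on $\SO(E_0)$, respectively on $G_0$, which is absurd. So $E_0 = E'_0$, and the two characters are proportional on that group. Linear independence of characters finishes the proof.
\end{proof}

\section{Intertwining operators and theta lifts}\label{sec:theta}
\subsection{The Weil representation}
Let $W_0$ be the symplectic space of rank $n$, and $V_0$ the space of rank $m$ in the orthogonal tower of sign $\eta$. Put $l = n - m$. Let $W$ and $V$ be the spaces of ranks $n+k$ and $m+k$ in the same towers. In this section $Y, Y', y, y'$ refer to $V = Y \oplus V_0 \oplus Y'$. We keep $m(a)$, $\mathbf{s}$, $U$ for the metaplectic group, and write $m'(a)$, $\mathbf{r}$, $U'$ for their orthogonal counterparts.

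Let $\omega_{V,W}$ be the genuine Weil representation of $\Mp(W) \times \Or(V)$, normalized so that $\Or(V)$ acts linearly in the Schr\"odinger model. Put $\omega_0 = \omega_{V_0, W_0}$. Let $\mathsf{H}$ denote the action of the Heisenberg group of $V \otimes W_0$ on $\omega_{V, W_0}$. Realize $\omega_{V,W}$ on $\Schw(V^k) \otimes \omega_{V, W_0}$. The usual formulas for the mixed model \cite[Chapter 2]{MVW87} read
\begin{align*}
(h\varphi)(x) & = \omega_{V,W_0}(h)\, \varphi(h^{-1}x), \qquad h \in \Or(V), \\
(m(a)\varphi)(x) & = |\det a|^{\dim V/2} \varphi(xa), \\
(u(c,b)\varphi)(x) & = \psi\left(\tfrac12 \Tr(c\, x^*x)\right) \mathsf{H}(x \otimes b)\, \varphi(x), \\
(\mathbf{s}\varphi)(x) & = \eta^k \int_{V^k} \varphi(x')\, \psi(\Tr x^*x') \dd x'.
\end{align*}
Here $u(c,b)$ runs over $U$, with $c \in \Mat_k$ symmetric and $b \in W_0^k$. We write $x \otimes b = \sum_j x_j \otimes b_j$, and we have $\mathrm{d}u = \mathrm{d}b \prod_{i \leq j} \mathrm{d}c_{ij}$.

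The constants are explained as follows. The lifts of $m(a)$ and $\mathbf{s}$ were normalized on $\omega_\psi$, which is the case $V = V^+_{\mathrm{an}}$. Only the discriminant and the Weil index of $V \oplus (-V^+_{\mathrm{an}})$ can therefore appear. This space is split if $\eta = 1$, and is Witt equivalent to the anisotropic quaternary form if $\eta = -1$. Its discriminant is trivial and its Weil index is $\eta$, by \cite{We64}.

Define $\lambda: \omega_{V,W_0} = \Schw(V^n) \to \omega_0 = \Schw(V_0^n)$ by $\lambda(\phi)(v) = \int_{Y^n} \phi(z + v) \dd z$. This map is invariant under $U'$ and $\mathsf{H}(Y \otimes W_0)$. It is equivariant under $\Mp(W_0) \times \Or(V_0)$ and $\mathsf{H}(V_0 \otimes W_0)$, and it satisfies $\lambda \circ m'(a) = |\det a|^n \lambda$. The function $b \mapsto \lambda(\mathsf{H}(y' \otimes b)\phi)$ is a partial Fourier transform of $\phi$, so it lies in $\Schw(W_0^k) \otimes \omega_0$. Fourier inversion gives
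\begin{equation}\label{eqn:lambda-r}
\lambda(\mathbf{r}\phi) = \int_{W_0^k} \lambda(\mathsf{H}(y' \otimes b)\phi) \dd b.
\end{equation}

For $\varphi \in \omega_{V,W}$ and $\alpha, \beta \in \Mat_k$, put
\[ R\varphi(\alpha) = \lambda(\varphi(y\alpha)), \qquad \hat R\varphi(\beta) = \int_{\Mat_k} R\varphi(\alpha)\, \psi(-\Tr \tp{\alpha}\beta) \dd\alpha. \]
The map $R$ is a surjection onto $\Schw(\Mat_k) \otimes \omega_0$, invariant under $U \times U'$, and
\begin{equation}\label{eqn:R-equivariance}
R(m(a)m'(a')\varphi)(\alpha) = |\det a|^{\dim V/2}\, |\det a'|^n\, R\varphi(a'^{-1}\alpha a).
\end{equation}

\subsection{An identity of unipotent integrals}
\begin{lemma}\label{prop:key}
For $\varphi \in \omega_{V,W}$ and $\beta \in \GL_k$,
\[ \int_U \hat R(\mathbf{s}^{-1}u\varphi)(\beta) \dd u = \eta^k |\det\beta|^{-2l} \int_{U'} R(\mathbf{r}u'\varphi)(\beta) \dd u'. \]
For fixed $\varphi$, both integrands are uniformly bounded in the $L^2$-norm of $\omega_0$. They vanish unless $\beta$ lies in a bounded subset of $\Mat_k$. Their supports in $U$ and $U'$ have measure $O(|\det\beta|^{-N})$ for some $N$.
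\end{lemma}
\begin{proof}
Let $\mathcal{A}$ be the affine space of tuples $x = y\alpha + v + y'$, with $\alpha \in \Mat_k$ and $v \in V_0^k$. On it, $x^*x = v^*v - \alpha - \tp{\alpha}$. The map $u' \mapsto x = u'^{-1}y'$ identifies $U'$ with the subset $x^*x = 0$, and $\mathrm{d}u'$ with $\mathrm{d}v \prod_{i<j} \mathrm{d}\alpha_{ij}$. By \eqref{eqn:lambda-r} and the $U'$-invariance of $\lambda$,
\begin{equation}\label{eqn:right}
R(\mathbf{r}u'\varphi)(\beta) = \int_{W_0^k} \lambda\left(\mathsf{H}(x \otimes b)\, \varphi(x\beta)\right) \dd b.
\end{equation}

On the other side, the formula for $\mathbf{s}$ and Fourier inversion give
\begin{equation}\label{eqn:left}
\hat R(\mathbf{s}^{-1}u(c,b)\varphi)(\beta) = \eta^k \int_{\mathcal{A}\beta} \psi\left(\tfrac12 \Tr(c\, z^*z)\right) \lambda\left(\mathsf{H}(z \otimes b)\, \varphi(z)\right) \dd z.
\end{equation}
Put $z = x\beta$, and take $\beta c\, \tp{\beta}$ and $\beta b$ as new variables $c$ and $b$. The total Jacobian is $|\det\beta|$ raised to the power
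\[ (k + 2m + 1) - (k+1) - 2n = -2l. \]
The left-hand side of the lemma becomes
\[ \eta^k |\det\beta|^{-2l} \iint \int_{\mathcal{A}} \psi\left(\tfrac12 \Tr(c\, x^*x)\right) \lambda\left(\mathsf{H}(x \otimes b)\, \varphi(x\beta)\right) \dd x \dd c \dd b. \]
We have
\[ \tfrac12 \Tr(c\, x^*x) = \sum_i c_{ii}\left(\tfrac12 (v_i, v_i) - \alpha_{ii}\right) + \sum_{i<j} c_{ij}\left((v_i, v_j) - \alpha_{ij} - \alpha_{ji}\right). \]
By Fourier inversion in the variables $\alpha_{ji}$ with $i \leq j$, the integral over $c$ restricts $x$ to the subset $x^*x = 0$, with the measure $\mathrm{d}u'$. Comparison with \eqref{eqn:right} proves the identity.

For the estimates, write $z = y\alpha + v + y'\beta$. Then
\[ \lambda(\mathsf{H}(z \otimes b)\phi) = \psi\Bigl(\tfrac12 \sum_i ((\alpha b)_i, (\beta b)_i)\Bigr)\, \mathsf{H}(v \otimes b)\, \lambda(\mathsf{H}(y' \otimes \beta b)\phi), \]
and $\mathsf{H}(v \otimes b)$ is unitary. This shows that \eqref{eqn:right} and \eqref{eqn:left} are bounded.

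The expression \eqref{eqn:right} vanishes unless $x\beta$ is bounded. This bounds $\beta$ and forces $\|x\| = O(\|\beta^{-1}\|)$. The expression \eqref{eqn:left} vanishes unless $\beta$ and $\beta b$ are bounded. In it, the integral over $\alpha$ is the Fourier transform of a Schwartz function at a point $-\beta c + O(\|b\|)$, so we also need $\|\beta c\| = O(1 + \|b\|)$. For bounded $\beta$ we have $\|\beta^{-1}\| = O(|\det\beta|^{-1})$. The bound on the supports follows.
\end{proof}

\subsection{Comparison in rank one}
For $\rho \in \mathscr{C}$ put $\gamma_l(\rho) = \gamma(\frac12 + l, \rho, \psi)$ and $\varepsilon(\rho) = \epsilon(\frac12, \rho, \psi)$. We recall the following from Godement--Jacquet \cite{GJ72}. For $\Phi \in \Schw(\Mat_k)$, with $\hat\Phi$ defined by the kernel $\psi(-\Tr\tp{\alpha}\beta)$, we have an identity of rational functions of $\rho$:
\begin{equation}\label{eqn:GJ}
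\int_{\GL_k} \Phi(\alpha)\rho(\alpha^{-1})|\det\alpha|^{\frac k2 - l} \dd^\times\alpha = \gamma_l(\rho) \int_{\GL_k} \hat\Phi(\beta)\rho(\tp{\beta})|\det\beta|^{\frac k2 + l} \dd^\times\beta.
\end{equation}
The poles of the left-hand side are among those of $L(\frac12 - l, \check\rho)$. For unitary supercuspidal $\rho$, the function $L(s, \rho)$ has poles only on $\mathrm{Re}(s) = 0$. Hence \eqref{eqn:GJ} is regular at unitary $\rho$, and $\gamma_l(\rho)$ is finite and nonzero there. Furthermore,
\begin{equation}\label{eqn:gamma}
\gamma_l(\rho)\gamma_{-l}(\check\rho) = \varepsilon(\rho)\varepsilon(\check\rho) = \omega_\rho(-1), \qquad \gamma_0(\rho) = \varepsilon(\rho) \;\text{ if } \rho \simeq \check\rho.
\end{equation}

Irreducible supercuspidal representations $\pi$ of $\Mp(W_0)$ and $\sigma$ of $\Or(V_0)$ are called \emph{linked} if $\pi \boxtimes \sigma$ is a quotient of $\omega_0$. In that case $\nu(\pi) = \nu(\sigma)$, since both central elements act on $\omega_0$ by $\phi(v) \mapsto \phi(-v)$.

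\begin{proposition}\label{prop:linked}
If $\pi$ and $\sigma$ are linked, then
\begin{align*}
j_\pi(\rho) & = \gamma_l(\rho)\gamma_l(\check\rho)\, j_\sigma(\rho) && \text{on } \mathscr{C}, \\
\res_\pi(\rho) & = \eta^k\gamma_l(\rho) \res_\sigma(\rho) && \text{for all self-dual } \rho \in \mathscr{C}.
\end{align*}
\end{proposition}
\begin{proof}
We have $\sigma \simeq \check\sigma$ by \cite[Chapter 4, II.1]{MVW87}. The representation $\pi \boxtimes \check\sigma$ is projective and admissible, so it is an orthogonal direct summand of $\omega_0$. Let $\mathrm{p}$ be the projection onto it, which is bounded for the $L^2$-norm. Define, by rational continuation,
\[ Z_\rho(\varphi) = \int_{\GL_k} \mathrm{p}(R\varphi(\alpha)) \otimes \rho(\alpha^{-1})\, |\det\alpha|^{\frac k2 - l} \dd^\times\alpha \;\in\; (\rho \otimes \pi) \otimes (\check\rho \otimes \check\sigma). \]
The square roots of the two modulus characters are $|\det a|^{n + (k+1)/2}$ and $|\det a'|^{m + k/2}$. By \eqref{eqn:R-equivariance} and Frobenius reciprocity, $Z_\rho$ is the value at $(1,1)$ of an equivariant map
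\[ \mathcal{T}_\rho: \omega_{V,W} \to (\rho \rtimes \pi) \otimes (\check\rho \rtimes \check\sigma) \subset \Hom_\CC(\rho \rtimes \sigma, \rho \rtimes \pi). \]
This map is natural in $\rho$ and regular at unitary $\rho$. It is nonzero, as one sees by taking $R\varphi$ supported near $1$. We claim that
\begin{equation}\label{eqn:functional}
J(\rho, \pi) \circ \mathcal{T}_\rho(\varphi) = \eta^k\gamma_l(\rho)\, \mathcal{T}_{\rho^\theta}(\varphi) \circ J(\rho, \sigma).
\end{equation}

It suffices to compare values at $(1,1)$, after replacing $\rho$ by $\rho_s$ with $\mathrm{Re}(s) \gg 0$. By \eqref{eqn:GJ}, the left-hand side gives
\[ \int_U Z_\rho(\mathbf{s}^{-1}u\varphi) \dd u = \gamma_l(\rho) \int_U \int_{\GL_k} \mathrm{p}\left(\hat R(\mathbf{s}^{-1}u\varphi)(\beta)\right) \otimes \rho(\tp{\beta})\, |\det\beta|^{\frac k2 + l} \dd^\times\beta \dd u. \]
After pairing with a smooth vector, the double integral converges absolutely by the estimates in Lemma \ref{prop:key}. The same holds for the corresponding integral over $U' \times \GL_k$. Since $\rho(\tp{\beta}) = \rho^\theta(\beta^{-1})$, the identity of that lemma transforms the expression into
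\[ \eta^k\gamma_l(\rho) \int_{U'} Z_{\rho^\theta}(\mathbf{r}u'\varphi) \dd u'. \]
By (J5), this is the value at $(1,1)$ of the right-hand side of \eqref{eqn:functional}. The claim is proved.

Applying \eqref{eqn:functional} for $\rho$ and then for $\rho^\theta$ gives the formula for $j_\pi$. Now let $\rho$ be self-dual, hence unitary. Take residues in \eqref{eqn:functional} along $\rho_s$ at $s = 0$. By the naturality of $\mathcal{T}$, we get
\[ \left( \left(\res_\pi(\rho) - \eta^k\gamma_l(\rho)\res_\sigma(\rho)\right) \rtimes 1 \right) \circ \mathcal{T}_\rho(\varphi) = 0. \]
A morphism $\rho \to \rho^\theta$ is zero or invertible, and $\mathcal{T}_\rho \neq 0$. The second formula follows.
\end{proof}

\section{Identification of intertwining operators}\label{sec:identification}
\subsection{Chains of supercuspidal representations}
We use Kudla's theorem on theta lifts of supercuspidal representations \cite{Ku86}, in the form given for $\mathrm{char}(F) \neq 2$ in \cite[Chapter 3, IV]{MVW87}.
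\begin{itemize}
\item[(K1)] Each metaplectic supercuspidal representation is linked to exactly one representation in each orthogonal tower. Each orthogonal supercuspidal representation is linked to exactly one metaplectic representation.
\item[(K2)] Let $\pi$ and $\sigma$ be linked, of ranks $n$ and $m$, and put $l = n - m$. The theta lift of $\sigma$ to rank $n+1$ and the theta lift of $\pi$ to rank $m+1$ are irreducible. Their Jacquet modules along the stabilizer of an isotropic line are $|\cdot|^{-l-\frac12} \boxtimes \pi$ and $|\cdot|^{l-\frac12} \boxtimes \sigma$, respectively.
\end{itemize}
By (K2), the representations $|\cdot|^{-l-\frac12} \rtimes \pi$ and $|\cdot|^{l-\frac12} \rtimes \sigma$ are reducible, since their Jacquet modules have length two. Also, $\det\mathbf{r} = (-1)^k$ implies
\begin{equation}\label{eqn:det}
j_{\sigma \otimes \det} = j_\sigma, \qquad \res_{\sigma \otimes \det}(\rho) = (-1)^k\res_\sigma(\rho), \qquad \nu(\sigma \otimes \det) = -\nu(\sigma).
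\end{equation}

Form a graph whose vertices are the irreducible supercuspidal representations of all $\Mp(W_n)$ and all $\SO(V_n^\pm)$. Join $\pi$ to $\sigma$ when $\pi$ is linked to one of the two extensions of $\sigma$ to the orthogonal group. By (K1), every vertex has exactly two neighbors.

The next lemma is the conservation relation for supercuspidal representations, known in characteristic zero from \cite{KR05, Mi12, SZ15}. The idea of using reducibility points for it appears in \cite{Mi12}.

\begin{lemma}\label{prop:conservation}
The ranks of the two neighbors of a vertex of rank $n$ add up to $2n+1$.
\end{lemma}
\begin{proof}
Let $l$ and $l'$ be the differences (metaplectic rank minus orthogonal rank) along the two edges.

For a metaplectic vertex, (K2) and (J6) give $|l + \frac12| = |l' + \frac12|$. Suppose $l = l'$. By Proposition \ref{prop:linked}, the two linked representations satisfy the hypothesis of Theorem \ref{prop:converse} with $c = -1$. This is impossible, as they lie in different towers. Hence $l + l' = -1$.

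For an orthogonal vertex we get $|l - \frac12| = |l' - \frac12|$ in the same way. Suppose $l = l'$. By Proposition \ref{prop:linked}, \eqref{eqn:det} and Theorem \ref{prop:converse}, the two neighbors are isomorphic. But their signs $\nu$ are opposite. Hence $l + l' = 1$.
\end{proof}

A vertex of rank $n$ thus has neighbors of ranks $n - a$ and $n + a + 1$ for a unique $a \geq 0$, which we call its \emph{level}. The higher neighbor has level $a+1$. The lower one has level $a - 1$ if $a > 0$, and level $0$ if $a = 0$. Each connected component is therefore an infinite line with levels
\[ \cdots - 2 - 1 - 0 - 0 - 1 - 2 - \cdots, \]
along which metaplectic and orthogonal vertices alternate. The two vertices of level $a$ are of opposite kinds. They have the same rank, which exceeds the rank at level $0$ by $a(a+1)/2$. We call them \emph{mirror images} of each other. This defines a rank-preserving bijection between metaplectic and orthogonal vertices.

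\begin{proposition}\label{prop:mirror}
Let $\pi$ be a metaplectic vertex. Let $\sigma$ be its mirror image, lying in the tower of sign $\eta$, and extended to the orthogonal group so that $\nu(\sigma) = \nu(\pi)$. Then the unit $e(\rho) = \eta^k\varepsilon(\rho)$ satisfies \eqref{eqn:admissible} for the pair $(\pi, \sigma)$.
\end{proposition}
\begin{proof}
Put $r_\pi(\rho) = \nu(\pi)^k\res_\pi(\rho)$ for metaplectic vertices, and $r_\sigma(\rho) = (\eta\nu(\sigma))^k\res_\sigma(\rho)$ for orthogonal vertices in the tower of sign $\eta$. By \eqref{eqn:det}, neither $r_\sigma$ nor $j_\sigma$ depends on the extension. Write $\check\gamma_l(\rho) = \gamma_l(\check\rho)$ and $o = \omega_\rho(-1)$. Along an edge, Proposition \ref{prop:linked} reads
\[ j_\pi = \gamma_l\check\gamma_l\, j_\sigma, \qquad r_\pi = \gamma_l\, r_\sigma. \]
By \eqref{eqn:gamma}, we have to show that mirror images satisfy
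\[ j_\pi = o\, j_\sigma, \qquad r_\pi = \gamma_0\, r_\sigma. \]

At level $0$ they form an edge with $l = 0$, and the assertion holds. At level $a > 0$, let $(\pi', \sigma')$ be the pair of level $a-1$. Then $(\pi, \sigma')$ is an edge with $l = a$, and $(\pi', \sigma)$ is an edge with $l = -a$. By induction and \eqref{eqn:gamma},
\[ j_\pi = \gamma_a\check\gamma_a \cdot o \cdot \gamma_{-a}\check\gamma_{-a}\, j_\sigma = o\, j_\sigma. \]
At self-dual $\rho$ we have $\gamma_a\gamma_{-a} = o = \gamma_0^2$, whence
\[ r_\pi = \gamma_a \cdot \gamma_0^{-1} \cdot \gamma_{-a}\, r_\sigma = \gamma_0\, r_\sigma. \qedhere \]
\end{proof}

\subsection{Existence and uniqueness}\label{sec:main-proof}
\begin{theorem}\label{prop:main}
There is a $\GL$-linear equivalence $\E: \mathcal{M}_\bullet \to \mathcal{O}_\bullet$ satisfying \eqref{eqn:main}, and it is unique up to isomorphism. It sends each supercuspidal representation to its mirror image.
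\end{theorem}
\begin{proof}
We first pass from $\Or$ to $\SO$. Let $\pi_0$ be a metaplectic vertex. Let $\sigma_0$ be any orthogonal vertex of the same rank, in the tower of sign $\eta$, extended so that $\nu(\sigma_0) = \nu(\pi_0)$. On the block of $\Rep(\sigma_0)$ with cuspidal support $(\rho_1, \ldots, \rho_r; \sigma_0)$, the element $\mathbf{z}$ acts by the scalar $\nu(\sigma_0)\prod_i\omega_{\rho_i}(-1)$. Hence restriction identifies $\Rep(\sigma_0)$, compatibly with induction, with the corresponding part of $\mathcal{O}_\bullet$.

The same scalar describes $\mathbf{z}$ on the corresponding block of $\Rep(\pi_0)$. Thus any $\GL$-linear equivalence $\Rep(\pi_0) \to \Rep(\sigma_0)$ matches the actions of $\mathbf{z}$. It therefore satisfies \eqref{eqn:main} if and only if its ratio is $\eta^k\varepsilon$.

Now let $\sigma_0$ be the mirror image of $\pi_0$. Proposition \ref{prop:mirror} and Theorem \ref{prop:classification} give an equivalence with this ratio. Since taking mirror images is bijective and preserves ranks, the product of these equivalences over all $\pi_0$ is the required $\E$.

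Let $\E'$ be another solution. An irreducible representation is supercuspidal exactly when it embeds in no $\tau \rtimes \pi$ with $\tau$ on $\GL_k$, $k \geq 1$. Hence $\sigma'_0 = \E'\pi_0$ is supercuspidal, say in the tower of sign $\eta'$, and $\E'$ maps $\Rep(\pi_0)$ onto $\Rep(\sigma'_0)$ with ratio $\eta'^k\varepsilon$. Comparing the equations \eqref{eqn:admissible} for $\E$ and $\E'$, we get
\[ j_{\sigma_0} = j_{\sigma'_0}, \qquad \res_{\sigma_0}(\rho) = (\eta\eta')^k\res_{\sigma'_0}(\rho). \]
By Theorem \ref{prop:converse}, $\eta = \eta'$ and $\sigma_0 \simeq \sigma'_0$. The two equivalences now have the same ratio on each $\Rep(\pi_0)$. They are isomorphic by Theorem \ref{prop:classification}.
\end{proof}

\section{Applications}\label{sec:applications}
\subsection{Necessity of the epsilon factors}
\begin{theorem}\label{prop:necessity}
Let $\pi_0$ be a metaplectic supercuspidal representation, and let $\sigma_0 = \E\pi_0$, extended as above, lie in the tower of sign $\eta$.
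\begin{enumerate}
\item[(i)] The $\GL$-linear equivalences $\Rep(\pi_0) \to \Rep(\sigma_0)$ are classified by their ratios $u\,\eta^k\varepsilon$. Here $u$ is any unit such that $u(\rho)u(\check\rho) = 1$ for all $\rho$, and $u(\rho) = 1$ for all self-dual $\rho$ with $\rho \rtimes \pi_0$ irreducible.
\item[(ii)] Given an inertial class $\mathfrak{O}$, the ratio can be made constant on $\mathfrak{O}$ except in exactly the following case: $\mathfrak{O}$ contains self-dual $\rho$ and $\rho'$ such that $\rho \rtimes \pi_0$ and $\rho' \rtimes \pi_0$ are irreducible and $\varepsilon(\rho) \neq \varepsilon(\rho')$.
\item[(iii)] For any $\GL$-linear equivalence $\mathcal{M}_\bullet \to \mathcal{O}_\bullet$, and any Weyl representatives and Haar measures for $\Mp(W_1)$ and $\SO(V_1^+)$, the ratio of the standard operators is non-constant on some block of principal series.
\end{enumerate}
\end{theorem}
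\begin{proof}
By (J6), $\res_{\pi_0}(\rho) \neq 0$ if and only if $\rho \rtimes \pi_0$ is irreducible. So (i) follows from Theorem \ref{prop:classification} and Proposition \ref{prop:mirror}.

In the exceptional case of (ii), the ratio takes two distinct values by (i). Suppose we are not in this case, and note that $\omega_\rho(-1)$ is constant on $\mathfrak{O}$. If $\mathfrak{O}$ is not self-dual, take $e = 1$ on $\mathfrak{O}$ and $e = \omega_\rho(-1)$ on the dual class. If it is self-dual, take the constant $\eta^k\varepsilon(\rho)$ for a self-dual $\rho \in \mathfrak{O}$, chosen with $\rho \rtimes \pi_0$ irreducible when possible. Keep $e = \eta^k\varepsilon$ on the other classes. Then \eqref{eqn:admissible} holds by \eqref{eqn:gamma}.

In (iii), $\pi_0$ and its image are the unique vertices of rank $0$. The unitary principal series of $\SO(V_1^+) \simeq \mathrm{PGL}_2(F)$ are irreducible, so $\res_{\sigma_0}(\chi) \neq 0$ whenever $\chi^2 = 1$. Hence the ratio $e$ equals $\varepsilon$ at every such $\chi$.

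Let $\chi_u$ be the nontrivial unramified quadratic character. Then
\[ \varepsilon(\chi\chi_u)/\varepsilon(\chi) = (-1)^{a(\chi) + n(\psi)}, \]
where $a(\chi)$ and $n(\psi)$ are the conductor exponents. The trivial character has $a = 0$, and the character attached to $F(\sqrt\varpi)$ has $a = 2\val(2) + 1$. The two resulting values of $e(\chi\chi_u)/e(\chi)$ are therefore opposite. A change of representatives and measures multiplies $e(\chi)$ by $C\chi(x)$, for fixed $C \in \CC^\times$ and $x \in F^\times$. It multiplies both values by $\chi_u(x)$, so one of them is still $-1$.
\end{proof}

\subsection{Comparison with the Takeda--Wood isomorphism}
The two vertices of rank $0$ are joined by an edge. The next vertices on their chain are the odd Weil representation of $\Mp(W_1)$, which is linked to the character $\det$ of $\Or(V^+_{\mathrm{an}})$, and the trivial representation of $\SO(V_{\mathrm{an}}^-)$. These two are mirror images. By the description of the blocks in \cite[\S 5.3]{CL23}, $\E$ maps the block of $\omega_\psi^\pm$ onto the Iwahori-spherical block of $\SO(V_n^\pm)$.

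\begin{theorem}\label{prop:TW}
Suppose that $\psi$ has conductor $4\mathfrak{o}$. On the blocks of $\omega_\psi^\pm$, the functor $\E$ is isomorphic to the Takeda--Wood equivalence.
\end{theorem}
\begin{proof}
Each of these blocks has a projective generator $I(\Sigma)$, where $\Sigma = C_c(F^\times/\mathfrak{o}^\times)^{\boxtimes r}$ and $\pi_0$ is one of the two metaplectic vertices above. Thus $B = \CC[X_1^{\pm 1}, \ldots, X_r^{\pm 1}]$. By \cite[Theorem 1.1]{CL23}, the Takeda--Wood equivalence commutes with parabolic induction, and it is the identity on the $\GL$-factors of Levi subgroups. Like $\E$, it therefore carries $I(\Sigma)$ to $I'(\Sigma)$ compatibly with $B$. The two functors differ by an automorphism $\Psi$ of $H = \End(I(\Sigma))$ that fixes $B$ pointwise. It suffices to show that $\Psi$ is inner.

Identify ${}^s\Sigma$ with $\Sigma$ for each simple reflection $s$. Then $T_s = J_s + b_s$ with $b_s \in \KK$, and $J_sf = (sf)J_s$ for $f \in B$. Extend $\Psi$ to $\KK \otimes_B H$ by linearity. The commutation rule and Lemma \ref{prop:leading}, applied to $\Psi$ and $\Psi^{-1}$, give $\Psi(J_s) = u_sJ_s$ with $u_s \in B^\times$. Moreover
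\[ \Psi(T_s) - u_sT_s = (1 - u_s)b_s \]
is integral, so $u_s = 1$ on the polar divisor of $b_s$, which is that of $J_s$.

For $s = s_i$ with $i < r$, this divisor is $X_i = X_{i+1}$, by the theory of $\GL_2$. For $s = s_r$ it is $X_r^2 = 1$. Indeed, this holds for $\mathrm{PGL}_2(F)$, and the non-vanishing of $\res$ propagates along the chain by Proposition \ref{prop:linked}. Hence
\[ u_{s_i} = (X_i/X_{i+1})^{m_i} \quad (i < r), \qquad u_{s_r} = X_r^{2m_r} \]
for some integers $m_i$. Put $\lambda_i = m_i + \cdots + m_r$. Conjugation by $\prod_i X_i^{\lambda_i}$ agrees with $\Psi$ on $B$ and on every $T_s$. By Lemma \ref{prop:generation}, it equals $\Psi$.
\end{proof}

\begin{remark}\label{rem:constants}
Formula \eqref{eqn:main} accounts for the constants in \cite{CL23}. If $\psi$ has conductor $4\mathfrak{o}$, then $\varepsilon(\chi) = \chi(4)^{-1}$ for unramified $\chi$. This factor is removed by the unit $u(\rho) = \omega_\rho(4)$ in Theorem \ref{prop:necessity} (i). That unit leaves the functor unchanged, and only twists the isomorphisms $\E(\tau \rtimes \pi) \simeq \tau \rtimes \E\pi$ by a central element of $\GL_k$.

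The unipotent groups on the two sides have equal dimensions, so we may compute the measures with a character of conductor $\mathfrak{o}$. Then $\mathfrak{o}$ has volume $1$, whereas the maximal lattice of $V_{\mathrm{an}}^\pm$ has volume $|2|^{1/2}$, respectively $q^{-1}|2|^{1/2}$. The root subgroup $V_{\mathrm{an}}^\pm$ occurs $t(w)$ times in \eqref{eqn:J}. Giving these lattices volume $1$ turns $\eta^{t(w)}$ into
\[ |2|^{t(w)/2}, \quad \text{respectively} \quad (-q^{-1})^{t(w)}|2|^{t(w)/2}, \]
in agreement with \cite[Theorem 1.3 and \S 10.2]{CL23}.
\end{remark}

\subsection{Aubert involution and normalized operators}\label{sec:Aubert}
Denote by $(\cdot)^\wedge$ the Aubert involution, viewed as a functor on each block as in \cite[\S 10.1]{CL23}.

\begin{corollary}\label{prop:Aubert}
The equivalence $\E$ and its versions for Levi subgroups commute with Jacquet functors and with $(\cdot)^\wedge$. They preserve temperedness and square-integrability of irreducible representations.
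\end{corollary}
\begin{proof}
Passing to left adjoints, we see that $\E$ commutes with Jacquet functors, compatibly with adjunction maps and transitivity. The functor $(\cdot)^\wedge$ is the cokernel of a map between sums of functors $i_Pr_P$, and this map is built from those data. So it is preserved as well. The central exponents of Jacquet modules agree on the two sides, and Casselman's criterion gives the last assertion.
\end{proof}

Choose normalizing factors $r_w$ for the orthogonal groups, and put $R_{\ddot w} = r_w^{-1}J_{\ddot w}$. For irreducible $\xi$, define
\[ R_{\tilde w}(\xi) := \Bigl( \eta^{t(w)} \prod_{i \in S(w)} \varepsilon_i(\xi) \cdot r_w(\E\xi) \Bigr)^{-1} J_{\tilde w}(\xi). \]
By Theorem \ref{prop:main}, $\E(R_{\tilde w}(\xi)) = R_{\ddot w}(\E\xi)$ as rational families.

\begin{corollary}
Let $\xi$ be an irreducible representation of $\tilde M$, in any block. Suppose that $w$ normalizes $\tilde M$ and that $A: {}^w\xi \rightiso \xi$ is given. Let $\hat A: {}^w\hat\xi \rightiso \hat\xi$ be the induced isomorphism. Assume that $R_{\ddot w}$ is regular at $\E\xi$ and $\E\hat\xi$, and let $c \in \CC$. Then
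\[ \Tr\left( \hat A R_{\tilde w}(\hat\xi)\, i_P(\hat\xi, f) \right) = c \Tr\left( (A R_{\tilde w}(\xi))^\wedge\, i_P(\xi)^\wedge(f) \right) \]
holds for all test functions $f$ if and only if the corresponding identity for $(\E\xi, \E A, R_{\ddot w})$ holds with the same $c$.
\end{corollary}
\begin{proof}
The representations and endomorphisms in the two identities correspond under $\E$. This follows from Corollary \ref{prop:Aubert} and the equality above, since $w$ acts only on the $\GL$-factors.

Let $T$ be an endomorphism of a representation $\Pi$ of finite length, and let $\mathrm{gr}\,\Pi$ be the graded object of the socle filtration. Then
\[ \Tr(T\,\Pi(f)) = \sum_{\pi\;\text{irreducible}} \Tr\left(T \mid \Hom(\pi, \mathrm{gr}\,\Pi)\right) \Tr\pi(f). \]
The coefficients are preserved by $\E$. We conclude by linear independence of characters.
\end{proof}

\begin{thebibliography}{MVW87}
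\bibitem[BZ77]{BZ77} I.~N. Bernstein and A.~V. Zelevinsky, Induced representations of reductive $\mathfrak{p}$-adic groups I, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 10 (1977).
\bibitem[CL23]{CL23} F. Chen and W.-W. Li, Intertwining operators in the Takeda--Wood isomorphism, arXiv:2312.00400.
\bibitem[CL25]{CL25} F. Chen and W.-W. Li, Spectral transfer for metaplectic groups II: Hecke algebra correspondences, arXiv:2502.00781.
\bibitem[FP21]{FP21} D. Fr\u{a}\c{t}il\u{a} and D. Prasad, Homological duality for covering groups of reductive $p$-adic groups, arXiv:2106.00437.
\bibitem[FS25]{FS25} J. Flikkema and M. Solleveld, Intertwining operators for representations of covering groups of reductive $p$-adic groups, arXiv:2502.18128.
\bibitem[GI14]{GI14} W.~T. Gan and A. Ichino, Formal degrees and local theta correspondence, \emph{Invent. Math.} 195 (2014).
\bibitem[GI16]{GI16} W.~T. Gan and A. Ichino, The Gross--Prasad conjecture and local theta correspondence, \emph{Invent. Math.} 206 (2016).
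\bibitem[GJ72]{GJ72} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.
\bibitem[GS12]{GS12} W.~T. Gan and G. Savin, Representations of metaplectic groups II: Hecke algebra correspondences, \emph{Represent. Theory} 16 (2012).
\bibitem[GSh98]{GSh98} D. Goldberg and F. Shahidi, On the tempered spectrum of quasi-split classical groups, \emph{Duke Math. J.} 92 (1998).
\bibitem[He11]{He11} V. Heiermann, Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes classiques, \emph{Selecta Math.} 17 (2011).
\bibitem[HW25]{HW25} V. Heiermann and C. Wu, Intertwining algebras and affine Hecke algebras for finite central extensions of classical $p$-adic groups with application to metaplectic groups, arXiv:2508.04303.
\bibitem[Is20]{Is20} H. Ishimoto, Local intertwining relation for metaplectic groups, \emph{Compos. Math.} 156 (2020).
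\bibitem[JS03]{JS03} D. Jiang and D. Soudry, The local converse theorem for $\SO(2n+1)$ and applications, \emph{Ann. of Math.} 157 (2003).
\bibitem[KR05]{KR05} S. Kudla and S. Rallis, On first occurrence in the local theta correspondence, in \emph{Automorphic representations, $L$-functions and applications: progress and prospects}, de Gruyter, 2005.
\bibitem[Ku86]{Ku86} S. Kudla, On the local theta-correspondence, \emph{Invent. Math.} 83 (1986).
\bibitem[Li12]{Li12} W.-W. Li, La formule des traces pour les rev\^etements de groupes r\'eductifs connexes II: Analyse harmonique locale, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 45 (2012).
\bibitem[Mi12]{Mi12} A. M\'inguez, The conservation relation for cuspidal representations, \emph{Math. Ann.} 352 (2012).
\bibitem[MVW87]{MVW87} C. M\oe glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.
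\bibitem[Pa19]{Pa19} S.-Y. Pan, Supercuspidal representations and preservation principle of theta correspondence, \emph{J. reine angew. Math.} 750 (2019).
\bibitem[Ro02]{Ro02} A. Roche, Parabolic induction and the Bernstein decomposition, \emph{Compos. Math.} 134 (2002).
\bibitem[Si80]{Si80} A. Silberger, Special representations of reductive $p$-adic groups are not integrable, \emph{Ann. of Math.} 111 (1980).
\bibitem[SZ15]{SZ15} B. Sun and C.-B. Zhu, Conservation relations for local theta correspondence, \emph{J. Amer. Math. Soc.} 28 (2015).
\bibitem[TW18]{TW18} S. Takeda and A. Wood, Hecke algebra correspondences for the metaplectic group, \emph{Trans. Amer. Math. Soc.} 370 (2018).
\bibitem[Wa03]{Wa03} J.-L. Waldspurger, La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra), \emph{J. Inst. Math. Jussieu} 2 (2003).
\bibitem[We64]{We64} A. Weil, Sur certains groupes d'op\'erateurs unitaires, \emph{Acta Math.} 111 (1964).
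\end{thebibliography}

\end{document}
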